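\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]

\newcommand\PT{\mathcal{PT}}
\newcommand\PTB{\mathcal{PT}_\mathrm{B}}
\newcommand\topone{\operatorname{top}_1}
\newcommand\topzero{\operatorname{top}_0}
\newcommand\toponez{\operatorname{top}_{0,1}}
\newcommand\diag{\operatorname{diag}}
\newcommand\urc{\operatorname{urc}}
\newcommand\urr{\operatorname{urr}}
\newcommand\ur{\operatorname{ur}}
\newcommand\so{\operatorname{so}}
\newcommand\sh{\operatorname{sh}}
\newcommand\inn{\operatorname{inn}}
\newcommand\out{\operatorname{out}}
\newcommand\row{\operatorname{row}}
\newcommand\fr{\operatorname{fr}}
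\newcommand\ac{\operatorname{ac}}
\newcommand\Sol{\mathcal{S}}
\newcommand\opD{\mathsf{D}}
\newcommand\opE{\mathsf{E}}

\begin{document}

\title[Unrestricted columns of permutation tableaux]{Unrestricted columns of
  permutation tableaux of type A and type B}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Corteel and Kim counted permutation tableaux by length and unrestricted
  columns. We find, in both type A and type B and for every shape, the joint
  distribution of unrestricted columns, unrestricted rows, superfluous ones,
  diagonal ones and the top row statistics. One specialization contains both
  the type A and the type B generating functions of Corteel and Kim. As
  consequences, we obtain product formulas for the sign-imbalance of each shape,
  a continued fraction, the whole distribution of the statistic behind the type
  B sign of Chen and Zhou, and limit laws.
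\end{abstract}

\maketitle

\section{Introduction}

Permutation tableaux were introduced by Steingr\'imsson and Williams \cite{SW} as
a subclass of the diagrams which index the cells of the totally nonnegative
Grassmannian \cite{Postnikov}. Counted by shape and three further statistics, they
give the stationary distribution of the partially asymmetric exclusion process
\cite{CW}. Corteel and Kim \cite{CK} introduced one more statistic, the number of
unrestricted columns. In this paper we determine how it is distributed jointly
with the others.

A \emph{permutation tableau} (of type A) is a filling of a Ferrers diagram, whose
rows may be empty, with $0$'s and $1$'s such that
\begin{enumerate}
\item every column contains a $1$,
\item no $0$ has both a $1$ above it in its column and a $1$ to its left in its
  row.
\end{enumerate}
Let $\PT(n)$ be the set of those of \emph{length} $n$, that is, with $n$ rows and
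columns in total. A row is \emph{unrestricted} if none of its $0$'s has a $1$
above it, and a column is \emph{unrestricted} if none of its $0$'s has a $1$ to
its left. A $1$ is \emph{superfluous} if it has a $1$ above it. We write
$\urr(T)$, $\urc(T)$ and $\so(T)$ for the numbers of these, and $\topone(T)$ for
the number of $1$'s in the first row. These statistics extend to the set
$\PTB(n)$ of type B permutation tableaux of Lam and Williams \cite{LW}, where
there are two more, $\diag(T)$ and $\topzero(T)$, see Section~\ref{sec:marked}.
We put $\toponez=\topzero+\topone$. Type A is the case $\diag(T)=0$, and then
$\topzero(T)=0$.

Let $(x)_n=x(x+1)\cdots(x+n-1)$. Corteel and Kim \cite[Theorems 1.1 and 1.4]{CK}
proved that
\begin{equation}\label{eq:CKA}
  \sum_{n\ge0}\sum_{T\in\PT(n)}t^{\urc(T)}u^n=\frac{1+F_t(u)}{1+(t-1)uF_t(u)},
  \qquad F_t(u)=\sum_{n\ge1}n(t)_{n-1}u^n,
\end{equation}
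and, extending results in \cite{CN,LW}, that
\begin{equation}\label{eq:CKB}
  \sum_{T\in\PTB(n)}x^{\urr(T)-1}y^{\toponez(T)}z^{\diag(T)}=(1+z)^n(x+y)_{n-1}.
\end{equation}

The closest later work is due to Chen and Zhou \cite{CZ}. They showed that the
zigzag bijection of \cite{SW} sends unrestricted rows to left-to-right maxima, and
unrestricted columns to the right-to-left minima which are not fixed points. In
type A the joint distribution of $\urr$ and $\urc$ therefore follows from a
theorem of Dumont and Kreweras \cite{DK}, and the continued fractions of Sokal and
Zeng \cite{SZ} refine it by rows and superfluous $1$'s. These results do not
involve $\topone$. In type B, Chen and Zhou defined a statistic related to $\urc$
and found its sign-imbalance. Enumerations which do not involve $\urc$ are known
for a fixed shape \cite{CW,NTW} and, in type B, in the form of a continued fraction
\cite{CJK}.

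Our main theorem records all of these statistics at once. In
Section~\ref{sec:marked} we split the unrestricted columns into four classes, so
that
\begin{equation}\label{eq:split}
  \urc(T)=\diag(T)+\topone(T)+\inn(T)+\out(T).
\end{equation}
In type A we have $\inn(T)=0$, and $\out(T)$ counts the unrestricted columns with
a $0$ in the first row. We encode the shape of $T$ by a word $\sh(T)$ in two
noncommuting letters $D$ and $E$, and define
\[
P=\sum_{n\ge1}\sum_{T\in\PTB(n)}q^{\so(T)}x^{\urr(T)-1}r^{\topzero(T)}
y^{\topone(T)}z^{\diag(T)}s^{\inn(T)}t^{\out(T)}\sh(T).
\]
Let $[k]=1+q+\cdots+q^{k-1}$. For a variable $v$ we put
\[
v_k=[k]+q^kv,\qquad \rho(v)=\frac{v}{v_1-v},\qquad M(v)=(1-vD+\rho(v)E)^{-1},
\]
and we define $x_k$, $t_k$ and $c_k$ in the same way as $v_k$.

\begin{thm}\label{thm:main}
  We have
  \[
  P=\Bigl(\sum_{k\ge0}G(x_k)W_k\Bigr)\Bigl(\sum_{k\ge0}W_k\Bigr)^{-1},
  \]
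  where $G(x)=P|_{t=1}$ is given explicitly in Theorem~\ref{thm:G}, $W_0=1$, and
  \[
  W_k=\prod_{j=0}^{k-1}\frac{(t_j-1)\rho(x_j)}{[j+1]}\cdot
  EM(x_{k-1})\,EM(x_{k-2})\cdots EM(x_0).
  \]
\end{thm}

If we forget the shape and the superfluous $1$'s, we get a common generalization
of \eqref{eq:CKA} and \eqref{eq:CKB}.

\begin{cor}\label{cor:common}
  Let $w_k=(x)_k(t-1)_k/k!$. Then
  \begin{multline*}
    \sum_{n\ge1}\sum_{T\in\PTB(n)}x^{\urr(T)-1}y^{\toponez(T)}z^{\diag(T)}
    t^{\out(T)}u^n\\
    =\frac{\sum_{k\ge0}\sum_{n\ge1}w_k(1+z)^n(x+y+k)_{n-1}u^{n+k}}
    {\sum_{k\ge0}w_ku^k}.
  \end{multline*}
\end{cor}

The case $t=1$ is \eqref{eq:CKB}, and the case $(x,y,z)=(1,t,0)$ evaluates the
series in \eqref{eq:CKA}. Another specialization counts all the unrestricted
columns in type B.

\begin{cor}\label{cor:urcB}
  Let $R_t(u)=\sum_{n\ge0}u^n\prod_{j=1}^n(t-1+j(1+z))$. Then
  \[
  \sum_{n\ge0}\sum_{T\in\PTB(n)}z^{\diag(T)}t^{\urc(T)-\diag(T)}u^n
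  =\frac{R_t(u)}{1+(t-1)uR_t(u)}.
  \]
\end{cor}

The sign-imbalance formulas of \cite{CK,CZ} are sums over all shapes of a given
length. It turns out that each single shape has a product formula. Below,
$\ur(T)$ is a statistic defined in Section~\ref{sec:symmetric}, which has the same
distribution as the type B statistic of Chen and Zhou.

\begin{cor}\label{cor:sign}
  Let $\omega=D^{a_0}ED^{a_1}\cdots ED^{a_k}$ with $k\ge1$. The permutation
  tableaux of type A and shape $\omega$ satisfy
  \[
  \sum_T(-1)^{\urc(T)}=(-1)^k(2^{a_0}-1)\prod_{i=1}^{k-1}(2^{a_i+1}-1).
  \]
  If $\omega$ has $\ell$ factors $DE$, those of type B and shape $\omega$ satisfy
  \[
  \sum_T(-1)^{\urc(T)-\diag(T)}=1,\qquad\sum_T(-1)^{\ur(T)}=(-1)^{k+\ell}.
  \]
\end{cor}

We build tableaux one column at a time while counting unrestricted rows, as in
\cite{CH,CN,CW,LW}. This recursion alone does not see $\urc$, because a new column
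can make older columns restricted. We get around this by marking columns which are
required to stay unrestricted.

The paper has the following plan. In Section~\ref{sec:marked} we derive functional
equations for marked tableaux. In Section~\ref{sec:joint} we solve them and prove
Theorem~\ref{thm:main} and Corollaries~\ref{cor:common} and \ref{cor:urcB}. In
Section~\ref{sec:cf} we find a continued fraction and $q$-analogs of the first two
formulas in Corollary~\ref{cor:sign}. In Section~\ref{sec:symmetric} we find the
distribution of $\ur$ and a $q$-analog of the third. Section~\ref{sec:limit}
contains limit laws and Section~\ref{sec:further} two open problems.

\section{Marked tableaux and functional equations}\label{sec:marked}

We follow the conventions of \cite{CK}. Take a Ferrers diagram of length $n$ in
which rows and columns may be empty, and number the steps of its south-east border
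$1,\dots,n$ starting at the north-east end. Step $i$ gives Row $i$ if it goes
south and Column $i$ if it goes west. The \emph{shape} is the word whose $i$th
letter is $D$ in the first case and $E$ in the second. The \emph{shifted diagram}
has, for each Column $j$, an extra Row $-j$ on top, which ends with a
\emph{diagonal cell} in Column $j$. Thus row labels increase downwards, column
labels increase to the left, and Row $i$ meets Column $j$ if and only if
$|i|\le j$.

In a $0,1$-filling of a shifted diagram, a $0$ is \emph{restricted} if it is in a
diagonal cell or has a $1$ above it. The filling is a \emph{type B permutation
  tableau} if every column contains a $1$ and no restricted $0$ has a $1$ to its
left. A row is \emph{unrestricted} if it has no restricted $0$. Unrestricted
columns and superfluous $1$'s are defined as in type A. Let $\diag(T)$ be the
number of diagonal $1$'s. If $\diag(T)=0$, the extra rows are zero, and we identify
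$T$ with the type A tableau obtained by deleting them.

Let $T$ be nonempty. If $\diag(T)=0$, let $m=1$. Otherwise let $-m$ be the label of
the leftmost column with a diagonal $1$. The rows above Row $m$ end with a diagonal
$0$, so they are zero, and Row $m$ is the topmost unrestricted row. Let
$\topone(T)$ be the number of nondiagonal $1$'s in Row $m$. Let $\topzero(T)$ be
the number of rows whose rightmost restricted $0$ is in Column $|m|$, which we take
to be zero if $m=1$.

A column with a diagonal $1$ or with a $1$ in Row $m$ is always unrestricted. We
call an unrestricted column with a diagonal $0$ a \emph{top column} if it has a $1$
in Row $m$, an \emph{inner column} if some column to its left has a diagonal $1$,
and an \emph{outer column} otherwise. These classes are disjoint. Writing $\inn(T)$
and $\out(T)$ for the numbers of inner and outer columns, we obtain
\eqref{eq:split}.

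\begin{example}
  The tableau
  \[
  \begin{array}{r|cccc}
    &6&5&4&2\\\hline
    -6&0\\
    -5&0&0\\
    -4&0&1&1\\
    -2&0&0&0&0\\
    1&1&1&1&1\\
    3&0&0&0
  \end{array}
  \]
  has $m=-4$, and its unrestricted rows are Rows $-4$ and $1$. Column $2$ is inner,
  Column $5$ is top and Column $6$ is outer. Only Row $3$ contributes to
  $\topzero$. The corresponding term of $P$ is $q^2xryzst\,DEDEEE$.
\end{example}

A \emph{marked tableau} is a type B permutation tableau in which some of the
unrestricted columns with a diagonal $0$ are marked. An unrestricted row is
\emph{frozen} if it has a $0$ in a marked column, and \emph{active} otherwise. Let
$\fr(T)$ and $\ac(T)$ be the numbers of frozen and active rows. If we delete the
rows and columns labeled $\pm n$ from a marked tableau of length $n\ge1$, we get a
marked tableau of length $n-1$, which we call its \emph{parent}.

\begin{lem}\label{lem:grow}
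  In a marked tableau $T$ every frozen row is above every active row. The marked
  tableaux with parent $T$ are obtained, once each, by the following steps.
  \begin{enumerate}
  \item[(a)] Add an empty row at the bottom. This row is active.
  \item[(b)] Add a leftmost column with a diagonal $1$, arbitrary entries in the
    active rows and $0$'s elsewhere. The rows receiving a $1$, including the new
    row, are active. All other rows are restricted.
  \item[(c)] Add a leftmost column, marked or not, with $1$'s in a nonempty set of
    active rows and $0$'s elsewhere. The rows receiving a $1$ stay active and the
    frozen rows stay frozen. The active rows above the topmost new $1$ become
    frozen if the column is marked and stay active if not. All other rows are
    restricted.
  \end{enumerate}
\end{lem}
\begin{proof}
  A new leftmost column meets every row and is unrestricted. It may have a $1$ in
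  an old row if and only if this row has neither a restricted $0$ nor a $0$ in a
  marked column, that is, if and only if the row is active. This gives the list of
  steps. Suppose that the frozen rows of $T$ are above the active rows. Then in (c)
  they are above the topmost new $1$, so their new $0$'s are not restricted. The
  other claims about the rows follow from the definitions. After each step the
  frozen rows are again above the active rows, so the first statement follows by
  induction.
\end{proof}

For a marked tableau $T$ with $a$ marked inner columns and $b$ other marked
columns, let
\[
\mu_\tau(T)=q^{\so(T)}z^{\diag(T)}(s-1)^a(\tau-1)^b\sh(T).
\]
Let $\mathcal G$ be the set of nonempty marked tableaux whose marked columns are
all inner. Let $\mathcal H$ be the set of marked tableaux with at least one marked
outer column and no marked top column. We define
\begin{align*}
  K_{c,\tau}(v)&=\sum_{T}c^{\fr(T)}v^{\ac(T)}\mu_\tau(T),\\
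  G(v)&=\sum_{T\in\mathcal G}r^{\topzero(T)}y^{\topone(T)}v^{\ac(T)-1}\mu_t(T),\\
  H(v)&=\sum_{T\in\mathcal H}r^{\topzero(T)}y^{\topone(T)}x^{\fr(T)-1}v^{\ac(T)}
  \mu_t(T),
\end{align*}
where the first sum is over all marked tableaux, including the empty one. By
Lemma~\ref{lem:grow} a tableau in $\mathcal G$ has no frozen row, while in a tableau
in $\mathcal H$ Row $m$ is frozen. Summing over the sets of marked columns by the
binomial theorem, we get
\begin{equation}\label{eq:PGH}
  P=G(x)+H(x),\qquad G(x)=P|_{t=1},
\end{equation}
and
\begin{equation}\label{eq:Kcc}
  K_{c,\tau}(c)=\sum_{n\ge0}\sum_{T\in\PTB(n)}q^{\so(T)}c^{\urr(T)}z^{\diag(T)}
  s^{\inn(T)}\tau^{\topone(T)+\out(T)}\sh(T).
\end{equation}

We write $f[a,b]=(f(a)-f(b))/(a-b)$ for the divided difference with respect to
$v$, all other variables being fixed. Recall that $v_1=1+qv$.

\begin{prop}\label{prop:eq}
  With $K=K_{c,\tau}$, we have
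  \begin{align}
    K(v)&=1+zvK_{1,s}(v_1)E+vK(v)D+v\bigl(K[v_1,v]+(\tau-1)K[v_1,c]\bigr)E,
    \label{eq:K}\\
    G(v)&=D+zK_{r,s}(r+qv)E+vG(v)D+\bigl(vG[v_1,v]+yG(v_1)\bigr)E,\label{eq:G}\\
    H(v)&=(t-1)vG[v_1,x]E+vH(v)D+v\bigl(H[v_1,v]+(t-1)H[v_1,x]\bigr)E.\label{eq:H}
  \end{align}
\end{prop}
\begin{proof}
  We sort the tableaux by the last step in Lemma~\ref{lem:grow}. Step (a)
  multiplies the weight on the right by $vD$. In step (c), suppose that there are
  $k$ active rows and that $j$ of them are above the topmost new $1$. Each of the
  $k-1-j$ active rows below this $1$ either becomes restricted or receives a
  superfluous $1$, so it contributes $1+qv=v_1$. Hence $v^k$ is replaced by
  \begin{equation}\label{eq:step}
    \sum_{j=0}^{k-1}e^j\,v\,v_1^{k-1-j}=v\,\frac{v_1^k-e^k}{v_1-e},
  \end{equation}
  where $e=v$ if the new column is unmarked and $e$ is the weight of a frozen row
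  if it is marked. The new column is not inner. When steps (a) and (c) are applied
  to a nonempty tableau, they do not change $m$, $\topzero$ or the class of any
  marked column.

  In step (b) all marked columns become inner, and $c^{\fr}v^k$ is replaced by
  $zv\,v_1^k$. This gives the second term of \eqref{eq:K}, and the remaining terms
  come from the empty tableau and steps (a) and (c).

  In \eqref{eq:G} the term $D$ is the tableau with one empty row. Step (b), applied
  to any marked tableau, gives a tableau in $\mathcal G$ whose Row $m$ is the new
  row. It has $\topone=0$, and $\topzero$ is the number of rows which have just
  become restricted. So each frozen row of the parent contributes $r$ and each
  active row contributes $r+qv$, which gives the second term. Every other tableau
  in $\mathcal G$ has its parent in $\mathcal G$ and comes from step (a) or an
  unmarked step (c). If the parent has $k$ active rows besides Row $m$, then step
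  (c) replaces $v^k$ by $yv_1^k$ when Row $m$ receives a $1$, and by
  \eqref{eq:step} with $e=v$ otherwise.

  A tableau in $\mathcal H$ does not come from step (b), and its parent is in
  $\mathcal G$ or $\mathcal H$. In the first case the new column is marked and has
  a $0$ in Row $m$, so \eqref{eq:step} with $e=x$ applies to the active rows other
  than Row $m$. This gives the first term of \eqref{eq:H}. In the second case Row
  $m$ is frozen, so a new column is always outer and may be marked or not. This
  gives the other terms.
\end{proof}

\section{The joint distribution for every shape}\label{sec:joint}

We work with formal power series in $D$ and $E$ whose coefficients are rational
functions in the other variables. For a rational function $\alpha(v)$ and such a
series $f(v)$, we define
\[
(\Sol_\alpha f)(v)=\sum_{k\ge0}\prod_{j=0}^{k-1}\bigl(\rho(v_j)+\alpha(v_j)\bigr)
\cdot f(v_k)M(v_k)\,EM(v_{k-1})\cdots EM(v_0).
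\]
The $k$th term contains only words of length at least $k$, so each coefficient is a
finite sum. Note that $\Sol_\alpha$ commutes with left multiplication by a series
which does not involve $v$.

\begin{lem}\label{lem:solve}
  If $F(v)=f(v)+vF(v)D+\bigl(vF[v_1,v]+\alpha(v)F(v_1)\bigr)E$, then
  $F=\Sol_\alpha f$.
\end{lem}
\begin{proof}
  Since $vF[v_1,v]=\rho(v)(F(v_1)-F(v))$, the equation says that
  \[
  F(v)=f(v)M(v)+(\rho(v)+\alpha(v))F(v_1)EM(v).
  \]
  We iterate this using $1+qv_k=v_{k+1}$.
\end{proof}

\begin{thm}\label{thm:G}
  The series $K_{1,s}$, $K_{c,\tau}$ and $G$ are given successively as follows.
  \begin{enumerate}
  \item Let $\kappa=(s-1)/q$ and $R=\Sol_{\kappa+zv}1$. Then
    \[
    K_{1,s}(v)=(1+\kappa R(1)E)^{-1}R(v).
    \]
  \item Let $\beta(v)=(\tau-1)v/(v_1-c)$, $X=\Sol_\beta(1+zvK_{1,s}(v_1)E)$ and
    $Y=E\,\Sol_\beta\beta$. Then
    \[
    K_{c,\tau}(c)=X(c)(1+Y(c))^{-1},\qquad K_{c,\tau}(v)=X(v)-K_{c,\tau}(c)Y(v).
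    \]
  \item We have $G=\Sol_y\bigl(D+zK_{r,s}(r+qv)E\bigr)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) Let $K=K_{1,s}$. Since $v_1-1=qv$, we have
  $(s-1)vK[v_1,1]=\kappa(K(v_1)-K(1))$. Thus \eqref{eq:K} has the form in
  Lemma~\ref{lem:solve} with $\alpha=\kappa+zv$ and $f=C$, where
  $C=1-\kappa K(1)E$ does not involve $v$. So $K(v)=CR(v)$. Putting $v=1$ gives
  $C=1-\kappa CR(1)E$, that is, $C=(1+\kappa R(1)E)^{-1}$.

  (2) Let $K=K_{c,\tau}$. Then $(\tau-1)vK[v_1,c]=\beta(v)(K(v_1)-K(c))$, so
  \eqref{eq:K} has the form in Lemma~\ref{lem:solve} with $\alpha=\beta$ and
  $f=1+zvK_{1,s}(v_1)E-K(c)E\beta(v)$. Hence $K(v)=X(v)-K(c)Y(v)$, and we put
  $v=c$ to find $K(c)$.

  (3) This is Lemma~\ref{lem:solve} applied to \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eq:PGH} we can write \eqref{eq:H} as
  \[
  H(v)=\Bigl(\rho(v)H(v_1)+\frac{(t-1)v}{v_1-x}\bigl(G(v_1)+H(v_1)-P\bigr)\Bigr)EM(v).
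  \]
  Put $v=x_k$. Since $x_{k+1}-x_k=q^k(x_1-x)$ and $x_{k+1}-x=[k+1](x_1-x)$, we
  have $x_k/(x_{k+1}-x)=q^k\rho(x_k)/[k+1]$. Using $[k+1]+(t-1)q^k=t_k$, we get
  \[
  H(x_k)=\frac{\rho(x_k)}{[k+1]}
  \Bigl(t_kH(x_{k+1})+(t-1)q^k\bigl(G(x_{k+1})-P\bigr)\Bigr)EM(x_k).
  \]
  Iterating from $k=0$ gives
  \[
  H(x)=\sum_{k\ge1}(t-1)q^{k-1}\prod_{j=0}^{k-2}t_j
  \prod_{j=0}^{k-1}\frac{\rho(x_j)}{[j+1]}\cdot
  \bigl(G(x_k)-P\bigr)EM(x_{k-1})\cdots EM(x_0).
  \]
  As $qt_j=t_{j+1}-1$, the $k$th term equals $(G(x_k)-P)W_k$. Since $H(x)=P-G(x)$,
  we obtain $\sum_{k\ge0}(G(x_k)-P)W_k=0$. The series $\sum_kW_k$ has constant term
  $1$, so it is invertible, and the theorem follows.
\end{proof}

Now let $q=1$ and $D=E=u$. None of the denominators above vanishes at $q=1$. We
have $v_k=v+k$, $\rho(v)=v$ and $M(v)=1$, so that $W_k=w_ku^k$ and
\begin{equation}\label{eq:S1}
  (\Sol_\alpha f)(v)=\sum_{k\ge0}u^kf(v+k)\prod_{j=0}^{k-1}\bigl(v+j+\alpha(v+j)\bigr).
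\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:common}]
  Put $s=1$ and $r=y$. Only tableaux without marks contribute to $K_{y,1}$, so by
  Theorem~\ref{thm:G} (1),
  \begin{equation}\label{eq:K11}
    K_{y,1}(v)=K_{1,1}(v)=\sum_{i\ge0}(1+z)^i(v)_iu^i.
  \end{equation}
  By Theorem~\ref{thm:G} (3),
  \begin{align*}
    G(v)&=\sum_{k\ge0}u^{k+1}(v+y)_k\Bigl(1+z\sum_{i\ge0}(1+z)^i(v+y+k)_iu^i\Bigr)\\
    &=\sum_{n\ge1}(v+y)_{n-1}u^n\Bigl(1+z\sum_{i=0}^{n-1}(1+z)^i\Bigr)
    =\sum_{n\ge1}(1+z)^n(v+y)_{n-1}u^n.
  \end{align*}
  It remains to substitute this in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:urcB}]
  Put $s=t$. By \eqref{eq:split} and \eqref{eq:Kcc} the left hand side is
  $K_{1,s}(1)$. In Theorem~\ref{thm:G} (1) we have $\kappa=t-1$, and $R(1)=R_t(u)$
  by \eqref{eq:S1}.
\end{proof}

\begin{remark}
  If $z=0$, then $R_t(u)=\sum_n(t)_nu^n$ and $1+F_t(u)=(1-(t-1)u)R_t(u)$. So
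  \eqref{eq:CKA} is Corollary~\ref{cor:urcB} with the numerator and the denominator
  multiplied by $1-(t-1)u$.
\end{remark}

Let $I_n$ be the number of connected permutations of $\{1,\dots,n\}$, so that
$\sum_{n\ge1}I_nu^n=1-1/\sum_{n\ge0}n!u^n$. The case $z=0$ of the following is
\cite[Corollary 1.2]{CK}.

\begin{cor}
  We have
  \[
  \sum_{T\in\PTB(n)}z^{\diag(T)}(2+z)^{\urc(T)-\diag(T)}=(1+z)^nI_{n+1}.
  \]
\end{cor}
\begin{proof}
  For $t=2+z$ the denominator in Corollary~\ref{cor:urcB} is
  $F=\sum_{n\ge0}n!(1+z)^nu^n$, and the quotient is $(1-1/F)/((1+z)u)$.
\end{proof}

\section{A continued fraction and sign-imbalance}\label{sec:cf}

In this section we put $s=\tau=t$ and assume that $c=1$ or $z=0$. Then
\eqref{eq:K} involves only $K_{c,t}$. Define operators on polynomials in $v$ by
\[
\opD f=vf,\qquad \opE f=v\bigl(f[v_1,v]+(t-1)f[v_1,c]+zf(v_1)\bigr).
\]
By \eqref{eq:K}, the coefficient $f_\omega(v)$ of a word $\omega$ in $K_{c,t}(v)$
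satisfies $f_\emptyset=1$, $f_{\omega D}=\opD f_\omega$ and
$f_{\omega E}=\opE f_\omega$. By \eqref{eq:Kcc},
\begin{equation}\label{eq:fomega}
  f_\omega(c)=\sum_{\sh(T)=\omega}q^{\so(T)}c^{\urr(T)}z^{\diag(T)}
  t^{\urc(T)-\diag(T)}.
\end{equation}

\begin{lem}\label{lem:newton}
  Let $p_k=(v-c_0)(v-c_1)\cdots(v-c_{k-1})$. Then $vp_k=p_{k+1}+c_kp_k$,
  $\opE p_0=zv$, and
  \[
  \opE p_k=(t_{k-1}+zq^kv)\,v\,p_{k-1}\qquad(k\ge1).
  \]
\end{lem}
\begin{proof}
  The first two identities are immediate. Since $v_1-c_j=q(v-c_{j-1})$ for
  $j\ge1$, we have $p_k(v_1)=q^{k-1}(v_1-c)p_{k-1}(v)$. As $p_k(c)=0$, this gives
  $p_k[v_1,c]=q^{k-1}p_{k-1}$. It also gives $p_k[v_1,v]=[k]p_{k-1}$, because
  $q^{k-1}(v_1-c)-(v-c_{k-1})=[k](v_1-v)$. Finally $[k]+(t-1)q^{k-1}=t_{k-1}$, and
  $z(v_1-c)=zqv$ by our assumption.
\end{proof}

Let $\row(T)$ be the number of letters $D$ in $\sh(T)$. For $t=1$ the next theorem
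is the continued fraction of Corteel, Josuat-Verg\`es and Kim \cite{CJK}. For $z=0$
it can be derived from \cite{CZ,SW,SZ}.

\begin{thm}\label{thm:cf}
  We have
  \begin{multline*}
    \sum_{n\ge0}\sum_{T\in\PTB(n)}d^{\row(T)}q^{\so(T)}z^{\diag(T)}
    t^{\urc(T)-\diag(T)}u^n\\
    =\cfrac{1}{1-b_0u-\cfrac{\lambda_1u^2}{1-b_1u-\cfrac{\lambda_2u^2}{1-\cdots}}},
  \end{multline*}
  where $b_0=d+z$ and, for $k\ge1$,
  \begin{align*}
    b_k&=d[k+1]+t_{k-1}+zq^k([k]+[k+1]),\\
    \lambda_k&=[k](d+zq^{k-1})(t_{k-1}+zq^k[k]).
  \end{align*}
\end{thm}
\begin{proof}
  Take $c=1$, so that $c_k=[k+1]$. By Lemma~\ref{lem:newton},
  \[
  (d\opD+\opE)p_k=(d+zq^k)p_{k+1}+b_kp_k+[k](t_{k-1}+zq^k[k])p_{k-1},
  \]
  where the last term is absent for $k=0$. Evaluation at $v=1$ extracts the
  coefficient of $p_0$. So by \eqref{eq:fomega} the coefficient of $u^n$ on the
  left is the coefficient of $p_0$ in $(d\opD+\opE)^np_0$. This is a sum over
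  weighted Motzkin paths of length $n$, whose generating function is the stated
  continued fraction \cite{Flajolet}.
\end{proof}

The following theorem gives the first two formulas of Corollary~\ref{cor:sign} when
$q=x=1$.

\begin{thm}\label{thm:sign}
  Let $\omega=D^{a_0}ED^{a_1}\cdots ED^{a_k}$ with $k\ge1$. Let
  $h_a=\sum_{j=0}^ax^j(1+qx)^{a-j}$, so that $h_{-1}=0$. The type A tableaux of
  shape $\omega$ satisfy
  \[
  \sum_Tq^{\so(T)}x^{\urr(T)}(-1/q)^{\urc(T)}
  =(-1/q)^kx^{a_k+1}h_{a_0-1}\prod_{i=1}^{k-1}h_{a_i},
  \]
  and the type B tableaux of shape $\omega$ satisfy
  \[
  \sum_Tq^{\so(T)}(-q)^{\urc(T)-\diag(T)}=1.
  \]
\end{thm}
\begin{proof}
  First take $z=0$, $c=x$ and $t=-1/q$, so that $t_1=0$. By
  Lemma~\ref{lem:newton}, $\opE p_0=\opE p_2=0$, $\opE p_1=tv$, and $p_2$ divides
  $\opE p_j$ for $j\ge3$. Hence $\opD$ and $\opE$ act on polynomials modulo $p_2$.
  Since $f\equiv f(x)+f[x_1,x]p_1$, we have $\opE v^a\equiv t\,h_{a-1}v$.
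  Therefore
  \[
  f_\omega\equiv t^kh_{a_0-1}h_{a_1}\cdots h_{a_{k-1}}v^{a_k+1}\pmod{p_2},
  \]
  and we put $v=x$ and use \eqref{eq:fomega}.

  Now take $z=c=1$ and $t=-q$. For every $f$ we have $(\opD f)(1)=f(1)$ and
  $(\opE f)(1)=-qf[1+q,1]+f(1+q)=f(1)$. Thus $f_\omega(1)=1$.
\end{proof}

\section{Symmetric tableaux}\label{sec:symmetric}

There is a second natural way to carry $\urc$ over to type B. For $T\in\PTB(n)$,
let $\widehat T$ be the symmetric filling made of $T$ and its mirror image in the
diagonal. We label its $2n$ border steps $-n,\dots,-1,1,\dots,n$. A column of
$\widehat T$ with a $1$ above the diagonal has a diagonal $1$. Hence a cell below
the diagonal has a $1$ above it in $\widehat T$ if and only if it has one in $T$,
and $\widehat T$ satisfies condition (2) of the introduction. It may have zero
columns, namely the mirror images of the zero rows of $T$ with positive labels. Let
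$\ur(T)$ be the number of nonzero unrestricted columns of $\widehat T$.

For a permutation $\pi$, let $\overline{\operatorname{wm}}(\pi)$ be the number of
$i$ such that $\pi(i)<i$ and $\pi(i)$ is not the middle term of a decreasing
subsequence of length three. Chen and Zhou \cite{CZ} define their type B sign by a
statistic which is distributed as $\overline{\operatorname{wm}}$ over the
\emph{symmetric permutations}. With our labels these are the permutations $\pi$ of
$\{\pm1,\dots,\pm n\}$ with $\pi(-i)=-\pi(i)$.

\begin{lem}\label{lem:ur}
  \begin{enumerate}
  \item The statistic $\ur$ on $\PTB(n)$ is distributed as
    $\overline{\operatorname{wm}}$ on the symmetric permutations.
  \item The number $\ur(T)$ equals $\topone(T)+\out(T)$ plus the number of
    unrestricted rows of $T$ which contain a $1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Let $\pi(i)$ be the label at which the path entering at the left of Row $i$
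  or the top of Column $i$, moving east or south and turning at each $1$, leaves
  the diagram. On type A tableaux this zigzag map is a bijection onto permutations
  \cite{SW} and sends $\urc$ to $\overline{\operatorname{wm}}$
  \cite[Lemma 2.3]{CZ}. Applied to $\widehat T$ it gives a symmetric permutation
  $\pi$, whose negative fixed points are the labels of the zero columns. Deleting
  these columns leaves a type A tableau with $\ur(T)$ unrestricted columns, whose
  permutation is $\pi$ with these fixed points deleted. So $\pi$ determines $T$,
  and $T\mapsto\pi$ is a bijection because both sets have $2^nn!$ elements. If
  $\pi(i)<i$, there is a larger entry before $\pi(i)$, and no smaller entry after
  it is a fixed point. Hence deleting fixed points does not change
  $\overline{\operatorname{wm}}$, and $\overline{\operatorname{wm}}(\pi)=\ur(T)$.

  (2) The mirror image of Row $i$, for $i>0$, is an unrestricted column if and only
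  if Row $i$ is unrestricted. If Column $j$ has a diagonal $1$, then it is
  unrestricted in $\widehat T$ if and only if Row $-j$ is unrestricted in $T$. If
  it has a diagonal $0$, then it is zero above the diagonal. So it is unrestricted
  in $\widehat T$ if and only if it is unrestricted in $T$ and the rows of $T$
  above Row $-j$ are zero, that is, if and only if it is top or outer.
\end{proof}

Let $U=\sum_{n\ge0}\sum_{T\in\PTB(n)}q^{\so(T)}z^{\diag(T)}t^{\ur(T)}\sh(T)$.

\begin{thm}\label{thm:U}
  Let $X$ and $Y$ be as in Theorem~\ref{thm:G} with $s=1$ and $c=\tau=t$, and let
  $X^0=X|_{z=0}$. Then
  \begin{equation}\label{eq:U}
    U=X(t)\bigl(1+Y(t)+(t-1)DX^0(t)\bigr)^{-1}.
  \end{equation}
  In particular,
  \[
  \sum_{n\ge0}\sum_{T\in\PTB(n)}z^{\diag(T)}t^{\ur(T)}u^n=
  \frac{\displaystyle\sum_{n\ge0}(t)_nu^n\sum_{k=0}^n\frac{(t-1)_k}{k!}(1+z)^{n-k}}
  {\displaystyle1+(t-1)\sum_{k\ge0}\frac{(t)_k^2\,(t+2k+1)}{(k+1)!}u^{k+1}}.
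  \]
\end{thm}
\begin{proof}
  Let $B=K_{t,t}(t)$ with $s=1$, and let $A=B|_{z=0}$. By \eqref{eq:Kcc} and
  Lemma~\ref{lem:ur}, $B$ is obtained from $U$ by giving an extra weight $t$ to each
  unrestricted row without a $1$. Such a row has a label $i>0$, and the columns with
  labels greater than $i$ are zero in Row $i$ and above it. So $T$ splits at Row $i$
  into an arbitrary type B tableau on the steps before $i$ and an arbitrary type A
  tableau on the steps after $i$. The statistics $\so$, $\diag$ and $\topone+\out$
  add over the two parts. The unrestricted rows of $T$ are Row $i$ and those of the
  two parts.

  If $T$ has $e$ unrestricted rows without a $1$, write
  $t^e=1+\sum_{l=1}^e(t-1)t^{e-l}$, and for the $l$th term split $T$ at the $l$th of
  these rows. This gives $B=U+(t-1)UDA$. By Theorem~\ref{thm:G} (2),
  $B=X(t)(1+Y(t))^{-1}$ and $A=X^0(t)(1+Y(t))^{-1}$, and \eqref{eq:U} follows.

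  Now let $q=1$ and $D=E=u$. Then $\beta(t+k)=(t-1)(t+k)/(k+1)$, so \eqref{eq:S1}
  becomes
  \[
  (\Sol_\beta f)(t)=\sum_{k\ge0}\frac{(t)_k^2}{k!}u^kf(t+k).
  \]
  Taking $f=\beta$ and $f=1$ gives the denominator. For the numerator we have
  $f(v)=1+z\sum_{i\ge1}(1+z)^{i-1}(v)_iu^i$ by \eqref{eq:K11}. Since
  $(t)_k(t+k)_{n-k}=(t)_n$, the coefficient of $u^n$ in $X(t)$ is $(t)_n$ times the
  coefficient of $u^n$ in
  \[
  (1-u)^{-t}\Bigl(1+\frac{zu}{1-(1+z)u}\Bigr)=\frac{(1-u)^{1-t}}{1-(1+z)u}.\qedhere
  \]
\end{proof}

For $z=1$ and $t=-1$ the quotient in Theorem~\ref{thm:U} is $1/(1-2u^2)$. This is
the case treated by Chen and Zhou. The following refinement completes the proof of
Corollary~\ref{cor:sign}.

\begin{cor}
  If $\omega$ has $k$ letters $E$ and $\ell$ factors $DE$, then the type B tableaux
  of shape $\omega$ satisfy
  \[
  \sum_Tq^{\so(T)}(-1/q)^{\ur(T)}=(-1/q)^{k+\ell}.
  \]
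\end{cor}
\begin{proof}
  Put $z=1$ and $t=-1/q$ in \eqref{eq:U}. Then $t_1=0$, $\rho(t)=-1$,
  $\beta(t)=1-t$ and $\rho(0)=\beta(0)=0$. Hence
  \[
  (\Sol_\beta f)(t)=(f(t)-tf(0)E)M(t),\qquad M(t)=(1-tD-E)^{-1}.
  \]
  Every nonempty tableau has an unrestricted row, so $K_{1,1}(0)=1$. We get
  $X(t)=M(t)$, $X^0(t)=(1-tE)M(t)$ and $Y(t)=(1-t)EM(t)$. Thus
  \[
  U=(1-D-tE-t(t-1)DE)^{-1}.
  \]
  The factors $DE$ of $\omega$ are disjoint. Each of them contributes
  $t+t(t-1)=t^2$ to the coefficient of $\omega$, and each remaining $E$ contributes
  $t$.
\end{proof}

\section{Limit laws}\label{sec:limit}

Hitczenko and Janson \cite{HJ} proved that $\urr$ and $\topone$ are asymptotically
normal in type A. We can now add the unrestricted columns.

\begin{thm}\label{thm:limit}
  Let $T$ be uniformly distributed on $\PT(n)$ or on $\PTB(n)$, and let $\theta=1$
  or $\theta=1/2$ respectively. As $n\to\infty$, we have the following convergences
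  in distribution.
  \begin{enumerate}
  \item The triple
    \[
    \left(\frac{\urr(T)-\log n}{\sqrt{\log n}},\
      \frac{\toponez(T)-\log n}{\sqrt{\log n}},\ \out(T)\right)
    \]
    tends to a triple of independent random variables. The first two are standard
    normal, and the third has probability generating function
    \[
    \phi(t)=\frac{1-(1-\theta)^{2-t}}{\theta(2-t)}.
    \]
  \item The variable $(\urc(T)-\diag(T)-\theta\log n)/\sqrt{\theta\log n}$ tends to
    a standard normal variable.
  \end{enumerate}
\end{thm}

In particular, in type A the probability that $\urc(T)-\topone(T)=j$ tends to
$2^{-j-1}$.

\begin{proof}
  Take $z=0$ or $z=1$, so that $\theta=1/(1+z)$ and there are $N_n=(1+z)^nn!$
  tableaux. We use the bound $\sum_{k=0}^{n-1}k!(n-1-k)!=O((n-1)!)$.

  (1) Fix real $\xi,\eta$ and $0<t<1$, and let $x=e^{i\xi/\sqrt{\log n}}$ and
  $y=e^{i\eta/\sqrt{\log n}}$. Let $P_j$ be the coefficient of $u^j$ in
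  Corollary~\ref{cor:common}. Then $|P_j|\le N_j$, and
  $|w_k|\le|(t-1)_k|\le(k-1)!$ for $k\ge1$. Clearing the denominator and comparing
  the coefficients of $u^n$, we get
  \[
  \frac{P_n}{N_n}=\frac{(x+y)_{n-1}}{n!}\sum_{k=0}^{n-1}\frac{(x)_k}{(x+y)_k}
  \frac{(t-1)_k}{k!}\theta^k+O(1/n).
  \]
  For large $n$ we have $|(x)_k|\le k!\le|(x+y)_k|$ for all $k$, and
  $\sum_k|(t-1)_k|/k!$ converges. By dominated convergence the sum tends to
  \[
  \sum_{k\ge0}\frac{(t-1)_k}{(k+1)!}\theta^k
  =\frac1\theta\int_0^\theta(1-u)^{1-t}\,du=\phi(t).
  \]
  By Stirling's formula, $(x+y)_{n-1}/n!=n^{x+y-2}(1+o(1))$. Therefore
  \[
  e^{-i(\xi+\eta)\sqrt{\log n}}P_n/N_n\longrightarrow e^{-(\xi^2+\eta^2)/2}\phi(t).
  \]
  The left hand sides are polynomials in $t$ bounded by $1$ on the unit disk, so by
  Vitali's theorem the convergence also holds for the coefficient of each $t^j$.
  Since $\phi(1)=1$, the claim follows from L\'evy's continuity theorem applied for
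  each $j$.

  (2) For $|t|=1$ the coefficient of $u^k$ in $R_t(u)$ has modulus at most $N_k$.
  Clearing the denominator in Corollary~\ref{cor:urcB}, we see that the expected
  value of $t^{\urc(T)-\diag(T)}$ is
  \[
  \prod_{j=1}^n\Bigl(1+\frac{\theta(t-1)}{j}\Bigr)+O(1/n),
  \]
  uniformly in $t$. The product is the generating function of a sum of independent
  Bernoulli variables, whose mean and variance are $\theta\log n+O(1)$. The central
  limit theorem finishes the proof.
\end{proof}

\section{Further study}\label{sec:further}

The proofs of \eqref{eq:CKB} in \cite{CK} use a bijection with signed permutations,
whereas we obtained Corollary~\ref{cor:common} from functional equations. For
positive integers $x$ and $t$ the numbers $w_k$ are nonnegative integers, which
suggests the following.

\begin{problem}
  Prove Corollary~\ref{cor:common} bijectively after clearing the denominator.
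\end{problem}

The coefficients of $P$ are polynomials with nonnegative coefficients, but
Theorems~\ref{thm:main} and \ref{thm:G} express them as sums with cancellation.
Lemma~\ref{lem:newton} gives a formula without cancellation only for the
specializations in Section~\ref{sec:cf}.

\begin{problem}
  Find a model for the whole series $P$ by Motzkin paths with nonnegative weights,
  possibly with finitely many colors.
\end{problem}

\end{document}
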